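# Uniqueness of best parametric interpolation by cubic spline curves for arbitrary data

Claude

*Autonomous unpublished manuscript*

**Abstract**

Among all curves that pass through given points of $\mathbb R^d$ in a given order, at freely chosen times, we look for the one with the least mean square acceleration. The solution is known to be unique for scalar data, and for curves under additional conditions on the data. We prove that it is unique in every dimension and for all data with distinct consecutive points. More precisely, the energy, which is not a convex function of the nodes, has exactly one critical point, and this point is a nondegenerate minimum. The result holds for free ends, for ends at rest and for closed curves. An exact example illustrates it.

**Keywords:** best parametric interpolation; cubic spline curves; free nodes; uniqueness; second variation; time allocation

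## 1 Introduction

Let $p_0,\dots,p_n$ be points of $\mathbb R^d$, with $d\ge1$, $n\ge2$ and $p_i\ne p_{i-1}$. Given nodes $0=t_0<t_1<\dots<t_n=1$, the classical problem of optimal interpolation is

$$
\min\Big\{\int_0^1|f''|^2\,dt\ :\ f\in H^2([0,1];\mathbb R^d),\ f(t_i)=p_i,\ i=0,\dots,n\Big\}.\tag{$Q$}
$$

Its unique solution is the natural cubic spline (see [2]). When a curve is fitted to points, however, the nodes are not part of the data, and their choice strongly affects the result (see [4]). *Best parametric interpolation* minimizes over the nodes as well:

$$
\min_{0<t_1<\dots<t_{n-1}<1}\ \min\Big\{\int_0^1|f''|^2\,dt\ :\ f(t_i)=p_i,\ i=0,\dots,n\Big\}.\tag{$P$}
$$

Problems of this type also arise in trajectory planning, under the name of time allocation (see e.g. [7]).

Problem $(P)$ goes back to Töpfer [10]. Marin [5] proved existence and uniqueness for $d=1$. Pinkus [6] studied the scalar problem for other derivatives and norms. For curves, Scherer and Smith [9] established existence, and Kersey [3] gave optimality conditions for the more general problem of near-interpolation. The closest earlier result is due to Scherer [8], who proved uniqueness for cubic curves under additional conditions on the data. To our knowledge, uniqueness for arbitrary data has remained open in every dimension $d\ge2$. The difficulty is that the value of $(Q)$ is not convex in the nodes.

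We show that no condition is needed. Problem $(P)$ always has a unique solution, and no other choice of nodes is even stationary. Two kinds of end conditions are treated together:

- *Open curves.* Each end is either free, as above, or at rest, which means that $f'=0$ is imposed there.
- *Closed curves.* Here $p_n=p_0$, and $f'(1)=f'(0)$ is imposed.

Section 2 reduces the problem to finite dimension and computes the second variation arc by arc. Section 3 contains the main result. We first bound the tangential acceleration of a stationary curve. The second variation of a single arc can be indefinite, but this bound lets us make it nonnegative by adding terms that cancel between neighboring arcs. Section 4 gives an example in which these terms are needed.

## 2 The finite-dimensional problem

For $h\in(0,\infty)^n$, put $t_i=h_1+\dots+h_i$. Let $E(h)$ be the least value of $\int_0^{t_n}|f''|^2$ under the interpolation and end conditions. Then $E$ is homogeneous of degree $-3$, and $(P)$ is the minimization of $E$ on the open simplex

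$$
\Sigma=\{h\in(0,\infty)^n:\ h_1+\dots+h_n=1\}.
$$

Write $D_i=(p_i-p_{i-1})/h_i$ and $\mathcal N(u,w)=|u|^2+u\cdot w+|w|^2$. If the velocities $v_i=f'(t_i)$ are given, the best $i$-th arc is the Hermite cubic. Its energy is

$$
c_i=\frac4{h_i}\,\mathcal N(v_{i-1}-D_i,\ v_i-D_i).
$$

Hence $E(h)$ is the minimum of $\sum_ic_i$ over the linear space $\mathcal V$ of all $(v_0,\dots,v_n)$ allowed by the end conditions. Since $\mathcal N$ is positive definite, the minimizer is unique and depends analytically on $h$ and on the data.

Let $f$ be the resulting spline, and set

$$
v=f',\qquad a=f'',\qquad j=f''',\qquad e_i=\frac1{h_i}\int_{t_{i-1}}^{t_i}|a|^2\,dt .
$$

Minimality in the velocities gives the usual spline conditions: $a$ is continuous, $a$ vanishes at a free end, and $a(0)=a(t_n)$ for a closed curve.

**Proposition 1.**

*(i) The quantity $\rho_i=|a|^2-2v\cdot j$ is constant on the $i$-th arc, and $\partial E/\partial h_i=-\rho_i$.*

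*(ii) For $x\in\mathbb R^n$,*

$$
\frac12\frac{d^2}{d\varepsilon^2}\Big|_{\varepsilon=0}E\big(h_1(1+\varepsilon x_1),\dots,h_n(1+\varepsilon x_n)\big)=\min_{y\in\mathcal V}\sum_{i=1}^nQ_i,
$$

*where*

$$
Q_i=\frac2{h_i}\big(|u_i|^2+|w_i|^2+|u_i+w_i|^2\big)+h_i(\rho_i-e_i)x_i^2,\tag{1}
$$

$$
u_i=y_{i-1}-x_i(2D_i-v_{i-1}),\qquad w_i=y_i-x_i(2D_i-v_i).
$$

*(iii) The sublevel sets of $E$ in $\Sigma$ are compact.*

*Proof.* Consider one arc. We drop its index and label its ends $0$ and $1$. The vector $j$ is constant on the arc, so $|a|^2-2v\cdot j$ has derivative zero. Since $v$ is a quadratic polynomial with mean $D$,

$$
\rho=e-2D\cdot j,\qquad v_0+v_1-2D=h^2j/6 .\tag{2}
$$

Replace $h$ by $h(1+\varepsilon x)$ and $v_k$ by $v_k-\varepsilon y_k$. The new energy of the arc, multiplied by the original $h$, is

$$
\frac{12|D|^2}{(1+\varepsilon x)^3}-\frac{12D\cdot\big(v_0+v_1-\varepsilon(y_0+y_1)\big)}{(1+\varepsilon x)^2}+\frac{4\,\mathcal N(v_0-\varepsilon y_0,\,v_1-\varepsilon y_1)}{1+\varepsilon x}.
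$$

At $\varepsilon=0$ this equals $h^2e$. For $y=0$, the coefficient of $\varepsilon$ is

$$
x\big(-h^2e+12D\cdot(v_0+v_1-2D)\big)=-xh^2\rho,
$$

by (2). As the velocities are optimal, this proves (i).

For general $y$, the coefficient of $\varepsilon^2$ is

$$
4\,\mathcal N\big(y_0-x(2D-v_0),\ y_1-x(2D-v_1)\big)-12x^2D\cdot(v_0+v_1-2D).
$$

By (2), this is $hQ$. The Hessian of a nondegenerate partial minimum is obtained by minimizing the full Hessian over the eliminated variables. This proves (ii).

Finally, for $h\in\Sigma$, the Cauchy–Schwarz inequality gives $|v(t)-v(t')|\le\sqrt{E(h)}$ for all $t,t'$. Averaging $t$ over the $i$-th arc and $t'$ over $[0,1]$ gives $|D_i-(p_n-p_0)|\le\sqrt{E(h)}$. Therefore

$$
h_i\ge\frac{|p_i-p_{i-1}|}{|p_n-p_0|+\sqrt{E(h)}},
$$

and (iii) follows. $\square$

## 3 The main result

Let $h$ be a critical point of $E$ on $\Sigma$. By Proposition 1, all the $\rho_i$ have the same value $\rho$. This is the classical first-order condition for free nodes. Euler's identity for homogeneous functions gives $\rho=3E(h)$.

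The case $E(h)=0$ is elementary and is treated in the proof of Theorem 1. Elsewhere in this section, when we analyze a critical point, we assume $E(h)>0$ and multiply the data by a constant so that $\rho=1$. Thus

$$
|a|^2-2v\cdot j=1\quad\text{on every arc},\qquad \sum_ih_ie_i=\frac13 .\tag{3}
$$

Reversing time gives a critical point of a problem of the same kind.

### 3.1 A bound on the tangential acceleration

The normal acceleration of a stationary curve may exceed $1$. The tangential acceleration cannot.

**Proposition 2.** *We have $|v\cdot a|<|v|$ wherever $v\ne0$. Moreover, for every $i$,*

$$
3h_i(e_i-1)\le2\big(|v|-v\cdot a\big)(t_{i-1}).\tag{4}
$$

*Proof.* By (3), the continuous function $v\cdot a$ satisfies

$$
(v\cdot a)'=\tfrac12\big(3|a|^2-1\big)\tag{5}
$$

on each arc. It is therefore of class $C^1$. Where $v\ne0$, put $s=|v|$ and $\alpha=v\cdot a/s$. Then $s'=\alpha$ and

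$$
\alpha'=\frac{3|a|^2-1-2\alpha^2}{2s}\ \ge\ \frac{\alpha+1}{2s}\,(\alpha-1).
$$

Suppose that $\alpha\ge1$ at some time. By Gronwall's inequality, $\alpha\ge1$ at all later times as long as $v\neq0$. The speed $s$ then increases, so $v$ never vanishes afterwards.

For an open curve, this contradicts the end condition $a(1)=0$ or $v(1)=0$. For a closed curve, extended periodically, it contradicts the periodicity of $s$. Hence $\alpha<1$. Reversing time gives $\alpha>-1$.

It follows that $|v|$ is $1$-Lipschitz. Integrating (5) over the $i$-th arc gives

$$
(v\cdot a)(t_{i-1})+\tfrac12h_i(3e_i-1)=(v\cdot a)(t_i)\le|v_i|\le|v_{i-1}|+h_i,
$$

which is (4). $\square$

### 3.2 Analysis of the second variation

If $e_i>1$, the form $Q_i$ in (1) is indefinite. We correct this by adding quadratic forms that cancel in the sum over the arcs. This is the discrete version of Legendre's classical device in the calculus of variations. The work lies in choosing these forms.

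Each arc has two *ends*. At an end, we orient time so that it runs into the arc. Thus we put $(v,y)=(v_{i-1},y_{i-1})$ at the left end of the $i$-th arc, and $(v,y)=(-v_i,-y_i)$ at its right end. In both cases we write $h=h_i$, $x=x_i$ and $e=e_i$.

Let $a$ be the acceleration at the end considered, and $a^*$ the acceleration at the other end of the arc. Set

$$
z=\frac{a^*-a}3,\qquad P=v+h(a+z),\qquad W=|a|^2-1,\qquad W^*=|a^*|^2-1 .
$$

The mean velocity of the oriented arc is $v+h(2a+a^*)/6$. Hence $y-xP$ equals $u_i$ at the left end and $-w_i$ at the right end. From (3) and the linearity of the acceleration on the arc,

$$
v\cdot z=\frac{hW}6,\qquad e-1=W+3a\cdot z+3|z|^2=\frac{W+W^*}2-\frac32|z|^2 .\tag{6}
$$

We call an end *active* if $W>0$, and *passive* otherwise. This depends only on the node. The two extremities of an open curve are passive, because $W=-1$ at a free end and $W=0$ at an end at rest.

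At an active end, $v\ne0$ by (6). For $w\in\mathbb R^d$, let $w_\parallel=w\cdot v/|v|$, and let $w_\perp$ be the component of $w$ orthogonal to $v$. Put

$$
\alpha=a_\parallel,\qquad N=|a_\perp|,\qquad \omega=\frac W{N^2},\qquad\gamma=1+\frac{\omega}{3(1-\omega)} .
$$

We have $N^2=W+1-\alpha^2$, and $|\alpha|<1$ by Proposition 2. Therefore $0<\omega<1$. The correcting form is

$$
\Lambda(y)=\frac\omega{|v|}\Big(y_\parallel\,(a_\perp\cdot y_\perp)-\gamma\,\alpha\,|y_\perp|^2\Big).\tag{7}
$$

It is even in $y$ and changes sign when $v$ is replaced by $-v$. So the values of $\Lambda$ at the two ends that meet at an active node cancel.

With the notation $r^-=\max(-r,0)$, we attach to each end the quadratic form

$$
I(x,y)=\frac2h|y-xP|^2+\frac34h|z|^2x^2+
\begin{cases}
0&\text{if the end is passive},\\[1mm]
\dfrac h2\big((W^*)^--W\big)x^2+\Lambda(y)&\text{if it is active.}
\end{cases}\tag{8}
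$$

Combining (1), (6) and the cancellation of the terms $\Lambda$, we obtain

$$
\sum_iQ_i=\sum_{\text{ends}}I+\sum_i\frac2{h_i}|u_i+w_i|^2+\sum_{\substack{\text{arcs with two}\\\text{passive ends}}}\frac h2\,|W+W^*|\,x^2 .\tag{9}
$$

**Theorem 1.** *At every critical point of $E$ on $\Sigma$, the Hessian of the restriction of $E$ to $\Sigma$ is positive definite.*

*Proof.* Suppose first that $E(h)=0$. Then $f$ is affine with constant velocity $v\ne0$, and $\rho_i=e_i=0$. By (1), $\sum_iQ_i\ge0$, with equality only if $y_{i-1}=x_iv=y_i$ for all $i$. In that case all the $x_i$ are equal. A direction tangent to $\Sigma$ satisfies $\sum_ih_ix_i=0$, so $x=0$.

Now let $E(h)>0$. The form $I$ is clearly nonnegative at a passive end. It is nonnegative at an active end by Lemma 1 (see Section 3.3). Hence all the terms on the right of (9) are nonnegative. Suppose that they all vanish. We must show that $x=0$.

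We first check that $I(1,0)>0$ at every end. At a passive end, $I(1,0)=0$ would give $z=0$ and $v=-ha$. Then $|a|=1$ by (6), so $|v\cdot a|=|v|\ne0$. This contradicts Proposition 2. At an active end, we use the elementary inequality

$$
2|\xi-\xi'|^2+\tfrac34|\xi'|^2\ge\tfrac6{11}|\xi|^2\qquad(\xi,\xi'\in\mathbb R^d).\tag{10}
$$

It gives

$$
I(1,0)\ge h\Big(2|a_\perp+z_\perp|^2+\tfrac34|z_\perp|^2-\tfrac12W\Big)\ge h\Big(\tfrac6{11}N^2-\tfrac12W\Big)>0 .
$$

Consequently, if $y=0$ at one end of the $i$-th arc, then $x_i=0$. Since $u_i+w_i=0$, it follows that $y=0$ at the other end too. It is therefore enough to find a single node at which $y=0$.

By (3), some arc has $e\le1/3$. Since $e\ge(|a|^2+|a^*|^2)/6$, this arc has a passive end. Also $z\ne0$ on this arc, because $z=0$ would give $e=1$ by (6). The vanishing of $I$ at the passive end gives first $x=0$ and then $y=0$ there. $\square$

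We can now prove the uniqueness theorem.

**Theorem 2 (Uniqueness of best parametric interpolation).** *Let $p_0,\dots,p_n\in\mathbb R^d$ with $p_i\ne p_{i-1}$, and fix any of the end conditions of Section 1. Then $E$ has exactly one critical point $h_{opt}$ on $\Sigma$, and this point is its global minimizer. In particular, problem $(P)$ has a unique solution.*

*Furthermore, $h_{opt}$ depends analytically on the data, and the negative gradient flow of $E$ on $\Sigma$ converges to $h_{opt}$ from every starting point.*

*Proof.* We pass from local to global uniqueness by a standard topological argument. A related use of degree theory for free knots can be found in [1].

By Proposition 1(iii), $E$ attains its minimum on $\Sigma$. For the same reason, each trajectory of the negative gradient flow stays in a compact subset of $\Sigma$. It is therefore defined for all positive times and accumulates at a critical point.

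By Theorem 1, every critical point attracts a neighborhood of itself. Hence each trajectory converges, and the basins of attraction of the critical points are open. These basins are nonempty, disjoint and cover $\Sigma$. Since $\Sigma$ is connected, there is exactly one critical point.

The curve is then determined by $(Q)$. Analytic dependence follows from Theorem 1 and the implicit function theorem. $\square$

**Comments.** The theorem also covers the time-penalized problem of minimizing $E(h)+\kappa T$ over $(0,\infty)^n$, where $T=\sum_ih_i$ and $\kappa>0$. Indeed, $E(h)=T^{-3}E(h/T)$. If $E(h_{opt})>0$, the only critical point is therefore the global minimizer $Th_{opt}$, with $T^4=3E(h_{opt})/\kappa$.

No unconditional theorem of this kind holds for the energy $\int|f^{(k)}|^2$ with $k\ge3$ and free ends. For $p_i=i\in\mathbb R$ and any $|c|<1$, the increasing function $f(t)=n\big((1-c)t+ct^2\big)$ passes through the data with zero energy.

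### 3.3 Technical lemmas

**Lemma 1.** *At an active end, $I(x,y)\ge0$ for all $x\in\mathbb R$ and $y\in\mathbb R^d$.*

*Proof.* By homogeneity and continuity, we may take $x=1$.

*Reduction.* Put

$$
\nu=\frac{a_\perp}N,\qquad\zeta=\frac{z_\perp}N,\qquad S=3z_\parallel(\alpha+z_\parallel),\qquad R=-\frac{2S}{N^2},\qquad\tau=\frac{z_\parallel^2}{N^2}.
$$

Write $y_\perp=hNY$ and $y_\parallel=P_\parallel+hV$, and let $\eta=Y\cdot\nu$. By (6), we have $hW/|v|=6z_\parallel$. In particular, $z_\parallel>0$. Substitution in (7) gives

$$
\begin{aligned}
\Lambda(y)/h&=W\eta+6z_\parallel\big[(\alpha+z_\parallel+V)\eta-\gamma\alpha|Y|^2\big]\\
&=W\eta-2S\big(\gamma|Y|^2-\eta\big)+6\gamma z_\parallel^2|Y|^2+6z_\parallel V\eta .
\end{aligned}
$$

We also have $|y-P|^2=h^2\big(V^2+N^2|Y-\nu-\zeta|^2\big)$. Since $\gamma\ge1$,

$$
2V^2+6z_\parallel V\eta+6\gamma z_\parallel^2|Y|^2\ge0 .
$$

Therefore

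$$
\frac{I}{hN^2}\ge F(R)+\frac34\tau+\frac{(W^*)^-}{2N^2},\tag{11}
$$

where, for $r\in\mathbb R$,

$$
F(r)=M+\omega\big(\eta-\tfrac12\big)+r\big(\gamma|Y|^2-\eta\big),\qquad M=2|Y-\nu-\zeta|^2+\tfrac34|\zeta|^2 .
$$

By (10),

$$
M\ge\tfrac6{11}|Y-\nu|^2,\qquad\text{and hence}\qquad M+\eta-\tfrac12\ge\tfrac12|Y|^2 .\tag{12}
$$

In particular, $F(0)\ge0$. We distinguish two cases according to the sign of $S$.

*Case 1: $S\le0$.* Here $R\ge0$. Let $\psi=\eta-\gamma|Y|^2$, and note that $\psi\le1/4$. If $\psi\le0$, then $F(R)\ge F(0)\ge0$. Assume from now on that $\psi>0$.

Put $\delta=1-\omega=(1-\alpha^2)/N^2$, $b=\nu+3\zeta$ and $R_1=|b|^2-\delta$. Then

$$
W^*=(\alpha+3z_\parallel)^2+N^2|b|^2-1=2S+3z_\parallel^2+N^2R_1 .
$$

This means that $R=R_1+3\tau-W^*/N^2$. Since $0<\psi\le1/4$,

$$
F(R)\ge F(R_1)-\frac34\tau-\frac{(W^*)^-}{4N^2}.
$$

By (11), it remains to prove that $F(R_1)\ge0$. Using $\gamma=(1+2\delta)/(3\delta)$ and $\zeta=(b-\nu)/3$, we find

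$$
\begin{aligned}
F(R_1)={}&\tfrac13\big[5-2\delta+(2+\delta^{-1})|b|^2\big]\,|Y|^2-\tfrac13\big[4b+(3|b|^2+5)\nu\big]\cdot Y\\
&+\tfrac1{36}\big[11|b|^2+26\,b\cdot\nu+17+18\delta\big].
\end{aligned}
$$

The coefficient of $|Y|^2$ is positive. So $F(R_1)\ge0$ for every $Y$ provided that

$$
3\,\big|4b+(3|b|^2+5)\nu\big|^2\le\big[5-2\delta+(2+\delta^{-1})|b|^2\big]\big[11|b|^2+26\,b\cdot\nu+17+18\delta\big].
$$

For fixed $|b|$, both sides are affine in $b\cdot\nu\in[-|b|,|b|]$. It is thus enough to consider $b=\lambda\nu$ with $\lambda\in\mathbb R$, and this is Lemma 2.

*Case 2: $S>0$.* In this case we use inequality (4), which reads $3h(e-1)\le2|v|(1-\alpha)$ at either end of an arc. Define

$$
\theta=\frac{z_\parallel}{1-\alpha}>0,\qquad\sigma=\frac S{1-\alpha^2}=3\theta\,\frac{\alpha+\theta(1-\alpha)}{1+\alpha}>0,\qquad q=3\zeta\cdot(\nu+\zeta)\ge-\frac34 .
$$

Then (4) and (6) give

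$$
\theta(e-1)\le W/9,\qquad e-1=W+S+N^2q .
$$

Suppose that $\theta>1/2$. Then $\sigma>3/4$, so that

$$
e-1>W+\tfrac34(1-\alpha^2)-\tfrac34N^2=W/4 .
$$

This gives $\theta(e-1)>W/8$, a contradiction. Hence $\theta\le1/2$, and so $\sigma\le3\theta/2\le3/4$.

It follows that $\sigma(e-1)\le W/6$. After division by $N^2$, this becomes

$$
(1-\omega)\,\sigma(\sigma+q)\le\omega\Big(\frac16-\sigma(1+q)\Big).\tag{13}
$$

Put $Z=Y-\nu$. Since $R=-2\sigma(1-\omega)$, we can write $F(R)=(1-\omega)F_0+\omega F_1$ with

$$
F_0=M-2\sigma\big(|Z|^2+Z\cdot\nu\big),\qquad F_1=M+\eta-\tfrac12-\tfrac23\sigma|Y|^2 .
$$

By (12),

$$
F_1\ge\big(\tfrac12-\tfrac23\sigma\big)|Y|^2\ge0 .\tag{14}
$$

Completing the square in $Z$ gives

$$
F_0+\frac{2\sigma(\sigma+q)}{3(1-\sigma)}=2(1-\sigma)\Big|Z-\frac{2\zeta+\sigma\nu}{2(1-\sigma)}\Big|^2+\frac34|\zeta|^2+\frac{\sigma^2}{6(1-\sigma)}\ \ge\ 0 .\tag{15}
$$

If $\sigma+q\le0$, then $F_0\ge0$ and we are done.

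Suppose that $\sigma+q>0$. Then (13) yields $\sigma(1-\sigma)<\sigma(1+q)<1/6$. Together with $\sigma\le3/4$, this forces $\sigma<1/4$. There are two possibilities.

- If $Z\cdot\nu\le0$, then (12) gives $F_0\ge\big(\frac6{11}-\frac12\big)|Z|^2\ge0$.
- If $Z\cdot\nu>0$, then $|Y|>1$, and (14) gives $F_1\ge1/3$. By (15) and (13), we have $(1-\omega)F_0\ge-\frac89\cdot\frac\omega6$. Hence $F(R)\ge\omega\big(\frac13-\frac4{27}\big)>0$.

In both situations $F(R)\ge0$, and (11) completes the proof. $\square$

**Lemma 2.** *For $\lambda\in\mathbb R$ and $0<\delta\le1$,*

$$
3(3\lambda^2+4\lambda+5)^2\le\big[5-2\delta+(2+\delta^{-1})\lambda^2\big]\big[11\lambda^2+26\lambda+17+18\delta\big].
$$

*Proof.* Set

$$
A=11\lambda^2+26\lambda+17\ge\tfrac{18}{11},\qquad B=14\lambda^2-52\lambda+20,
$$

$$
C=6(\lambda-1)^2(\lambda^2+3\lambda+5)=6\lambda^4+6\lambda^3-42\lambda+30\ge0 .
$$

Expanding shows that the right-hand side minus the left-hand side equals

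$$
G=C+(1-\delta)\Big(36\delta+\frac{\lambda^2A}\delta-B\Big).
$$

If $\lambda\ge1/2$, then $\lambda^2A\ge17\lambda^2\ge B$, so $G\ge0$.

If $0\le\lambda\le1/2$, then $C-B=6\lambda^4+6\lambda^3-14\lambda^2+10\lambda+10>0$. Hence $G\ge\min(C,C-B)\ge0$.

Finally, let $\lambda=-\ell<0$. The inequality $(1-6\delta)^2\ge0$ means that $(1-\delta)/\delta\ge11-36\delta$. Since $A\ge3/2$,

$$
G\ge C+\tfrac32\ell^2(11-36\delta)-(1-\delta)B .
$$

The right-hand side is affine in $\delta$. Its values at $\delta=0$ and at $\delta=1$ are, respectively,

$$
6\ell(\ell+1)(\ell-1)^2+\big(\tfrac{17}2\ell^2-16\ell+10\big)\qquad\text{and}\qquad6\ell(\ell+3)(\ell-2)^2+\big(\tfrac{21}2\ell^2-30\ell+30\big).
$$

The two quadratics in parentheses have discriminants $-84$ and $-360$. Both values are therefore positive. $\square$

## 4 Illustration

We first note that Theorem 2 is not a consequence of convexity. For the scalar data $0,1,100$ with free ends,

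$$
E(t,1-t)=3\Big(\frac{99}{1-t}-\frac1t\Big)^2 .
$$

The value is $0$ at $t=0.01$ and less than $42000$ at $t=0.19$. At the midpoint $t=0.1$ it is $30000$.

Next, consider the five planar points in the table below, with free ends. To obtain simple numbers, we use the parameter interval $[0,18]$. Direct substitution shows that the table describes a natural cubic spline through these points.

| $i$ | $t_i$ | $p_i$ | $v(t_i)$ | $a(t_i)$ |
|---|---|---|---|---|
| 0 | 0 | $(-171,39)$ | $(24,-9/2)$ | $(0,0)$ |
| 1 | 8 | $(-11,3)$ | $(12,-9/2)$ | $(-3,0)$ |
| 2 | 9 | $(0,0)$ | $(21/2,0)$ | $(0,9)$ |
| 3 | 10 | $(11,3)$ | $(12,9/2)$ | $(3,0)$ |
| 4 | 18 | $(171,39)$ | $(24,9/2)$ | $(0,0)$ |

On all four arcs, $|a|^2-2v\cdot j=18$. By Theorem 2, this check alone proves that $0,\frac49,\frac12,\frac59,1$ are the globally optimal nodes for $(P)$.

On the two inner arcs, $e_2=e_3=30>18=\rho$. The forms $Q_2$ and $Q_3$ are therefore indefinite. Their lack of positivity is made up by the correction (7) at the central node, which is the only active one.

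## 5 Conclusion

Best parametric interpolation by cubic spline curves has a unique solution for all data with distinct consecutive points, in every dimension. The first-order condition, that $|f''|^2-2f'\cdot f'''$ take the same value on all arcs, is both necessary and sufficient for global optimality. The proof rests on a bound for the tangential acceleration of stationary curves, which makes it possible to write the second variation as a sum of nonnegative local terms.
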